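# Uniform limit shapes for extreme characters of $U(\infty)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restriction of an extreme character of $U(\infty)$ to $U(N)$ defines a random signature. We show that its counting function stays within $(1/\pi+o(1))\log N$ of an explicit deterministic function, with probability tending to one, and that its mean stays within an absolute constant of that function. Both estimates are uniform over all extreme characters, and the constant $1/\pi$ is optimal. As a consequence we obtain a necessary and sufficient condition for a sequence of characters to have a limit shape. The possible limit shapes are in bijection with the freely infinitely divisible laws.

## 1. Introduction

A character of $U(\infty)$, restricted to $U(N)$, is a convex combination of normalized irreducible characters. The coefficients form a probability distribution on signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$. This paper asks how close a random signature is to a deterministic shape when the character is extreme and otherwise arbitrary.

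By the Edrei–Voiculescu theorem, the extreme characters are indexed by the set $\Omega$ of collections $\omega=(\alpha^\pm,\beta^\pm,\gamma^\pm)$. Here $\alpha^\pm,\beta^\pm$ are nonincreasing summable sequences of nonnegative numbers, $\beta_1^++\beta_1^-\le1$, and $\gamma^\pm\ge0$. The *Voiculescu function* of $\omega$ is
$$
\Phi^\omega(z)=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_{i\ge1}\frac{1+\beta_i^+(z-1)}{1-\alpha_i^+(z-1)}\cdot\frac{1+\beta_i^-(z^{-1}-1)}{1-\alpha_i^-(z^{-1}-1)} .
$$
The distribution $M_N^\omega$ on signatures is defined by
$$
\prod_{i=1}^N\Phi^\omega(z_i)=\sum_\lambda M_N^\omega(\lambda)\frac{s_\lambda(z_1,\dots,z_N)}{s_\lambda(1,\dots,1)} .
$$
Writing $\delta(x)$ for the Dirac measure at $x$, we encode the shape of $\lambda$ by
$$
\mu_\lambda=\frac1N\sum_{i=1}^N\delta\Big(\frac{\lambda_i-i+1/2}{N}\Big).
$$

For a linearly growing parameter $\gamma^+$ the limit shape was found by Biane [Bi]. The case of two parameters $\gamma^\pm$ was studied by Borodin–Kuan [BK]. Borodin–Bufetov–Olshanski [BBO] proved that $\mu_\lambda$ converges weakly, in probability, to a compactly supported measure whenever
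$$
N^{-1}\log\Phi^{\omega(N)}(1+z)\ \text{ converges uniformly in a complex neighborhood of } z=0. \tag{1.1}
$$
Bufetov–Gorin extended this to general Schur generating functions [BG1] and added a central limit theorem [BG2]. They also characterized when the law of large numbers and the central limit theorem hold for the moments of $\mu_\lambda$ [BG3]. All these general results rest on moments, so they require control of the Taylor coefficients in (1.1). A single large parameter destroys this control.

We make no assumption on $\omega$. In Section 2.3 we attach to every pair $(\omega,N)$ an explicit probability measure $\sigma_N^\omega$. Let $d_K$ denote the Kolmogorov distance, that is, the uniform distance between distribution functions.

**Theorem 1.1.** *There is an absolute constant $C$ such that, for all $\omega\in\Omega$, $N\ge1$ and $\lambda\sim M_N^\omega$,*
$$
d_K(\mathbf E\mu_\lambda,\sigma_N^\omega)\le C/N .
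$$
*For all $a,\varepsilon>0$ there is a constant $C(a,\varepsilon)$ such that, for all $N$,*
$$
\sup_{\omega\in\Omega}\mathbf P\Big(d_K(\mu_\lambda,\sigma_N^\omega)>a\,\frac{\log N}{N}\Big)\le C(a,\varepsilon)\,N^{1-\pi^2a^2+\varepsilon}.
$$
*Thus the left-hand side tends to $0$ for $a>1/\pi$. For $a<1/\pi$ it tends to $1$.*

The measure $\sigma_N^\omega$ has the form $\sigma(c_N^\omega,\kappa_N^\omega)$. The real number $c_N^\omega$ and the finite measure $\kappa_N^\omega$ are written in terms of $\omega$ in (2.5), and the map $(c,\kappa)\mapsto\sigma(c,\kappa)$ is defined in (2.3).

**Theorem 1.2.** *Let $\omega(N)$ be any sequence in $\Omega$, and let $\lambda(N)\sim M_N^{\omega(N)}$. The following are equivalent.*

1. *The measures $\mu_{\lambda(N)}$ converge in distribution, for the weak topology, to a possibly random probability measure on $\mathbb R$.*
2. *The numbers $c_N^{\omega(N)}$ converge to some $c\in\mathbb R$, and the measures $\kappa_N^{\omega(N)}$ converge weakly to a finite measure $\kappa$ on $\mathbb R$.*

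*In this case $d_K(\mu_{\lambda(N)},\sigma(c,\kappa))\to0$ almost surely, under any coupling. Every pair $(c,\kappa)$ occurs, and different pairs give different limit shapes.*

Condition (1.1) is a special case of condition 2. The Appendix gives examples in which (1.1) fails, including one in which even the first moment of $\mathbf E\mu_{\lambda(N)}$ diverges.

Estimates on the scale of Theorem 1.1 were known under regularity assumptions. Borodin–Ferrari [BF] found the variance $\frac1{2\pi^2}\log N$ at bulk points when only $\gamma^+$ is nonzero. Huang [Hu] proved concentration of the height function with error $N^\varepsilon$ for a class of lozenge tilings. Claeys–Fahs–Lambert–Webb [CFLW] obtained the constant $1/\pi$ for one-cut regular unitary invariant random matrices, and we use their theorem for the last assertion of Theorem 1.1. We know of no earlier estimate that is uniform in $\omega$.

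The proof starts from contour integrals and steepest descent, as in [Ok, BK] and in the heuristic discussion of [BBO, Section 3.2]. The new point is that the square root of the action is a conformal map of the whole half-plane. Universal theorems on conformal maps then control the contours independently of the parameters. We also use three known ideas: the total positivity argument of Borodin–Novikov [BN], matrix conjugations of the kind used in the Deift–Zhou method [DZ], and the Landau–Widom approach to counting eigenvalues through traces [LW].

## 2. Preliminaries

Throughout, $\mathbb C^\pm$ are the open half-planes and $G_\mu(\xi)=\int(\xi-t)^{-1}\mu(dt)$. The letter $C$ denotes absolute constants; any dependence on other quantities is indicated.

### 2.1. The measures $M_N^\omega$

Write $\Phi^\omega(z)=\sum_{n\in\mathbb Z}\varphi_nz^n$ near the unit circle. Then [Vo]
$$
M_N^\omega(\lambda)=s_\lambda(1,\dots,1)\det[\varphi_{\lambda_i-i+j}]_{i,j=1}^N . \tag{2.1}
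$$
In particular, these determinants are nonnegative.

Products of Voiculescu functions are Voiculescu functions, and so are the monomials $z^k$, $k\in\mathbb Z$.

Every Voiculescu function is a limit of rational ones: keep the first $n$ terms of $\alpha^\pm$ and $\beta^\pm$, and replace $\gamma^\pm$ by $n$ additional $\alpha^\pm$-parameters equal to $\gamma^\pm/n$. The convergence is uniform on the unit circle and on compact subsets of $\mathbb C^\pm$. By (2.1) and Scheffé's lemma, the corresponding distributions converge in total variation for fixed $N$.

### 2.2. Freely infinitely divisible laws

For $c\in\mathbb R$ and a finite measure $\kappa$ on $\mathbb R$, put
$$
\psi(y)=c+\int\frac{1+ty}{y-t}\,\kappa(dt),\qquad y\in\mathbb C^\pm . \tag{2.2}
$$
By Bercovici–Voiculescu [BV], there is a unique probability measure $\nu$ such that $Y=1/G_\nu$ satisfies $Y(\xi)+\psi(Y(\xi))=\xi$ on $\mathbb C^+$. The measures obtained in this way are exactly the freely infinitely divisible laws.

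On $\mathbb C^+$ the function $\log(1+G_\nu)$ has imaginary part in $(-\pi,0)$, and it is asymptotic to $1/\xi$ as $\xi\to i\infty$. Hence
$$
G_\sigma=\log(1+G_\nu) \tag{2.3}
$$
defines a probability measure $\sigma=\sigma(c,\kappa)$ with density at most $1$. This is the Markov–Krein correspondence; its role in the present subject was explained in [BG1].

The next lemma is a version of the continuity theorem for free Lévy–Khintchine pairs [BT].

**Lemma 2.1.** *The map $(c,\kappa)\mapsto\sigma(c,\kappa)$ is injective. The measures $\sigma(c_n,\kappa_n)$ converge weakly to a probability measure if and only if $c_n\to c$ and $\kappa_n\to\kappa$ weakly for some pair $(c,\kappa)$. The limit is then $\sigma(c,\kappa)$.*

*Proof.* Allow $\kappa$ to charge $\infty$, where the integrand in (2.2) equals $-y$. By Nevanlinna's theorem, (2.2) is then a homeomorphism onto the space of holomorphic maps $\mathbb C^+\to\mathbb C^-\cup\mathbb R$. Moreover, $\kappa(\{\infty\})$ is the nontangential limit of $-\psi(y)/y$.

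By the Schwarz lemma, $Y(\xi)$ is the only fixed point of $y\mapsto\xi-\psi(y)$ in $\mathbb C^+$. So if $(c_n,\kappa_n)\to(c,\kappa)$, Hurwitz's theorem gives $Y_n\to Y$, and the measures converge.

Conversely, suppose that the measures converge to a probability measure $\sigma$. Then $Y_n\to Y:=1/(e^{G_\sigma}-1)$, and $Y(\xi)/\xi\to1$ as $\xi\to i\infty$. Since $\psi_n(Y_n(\xi))=\xi-Y_n(\xi)$, Montel's theorem shows that $\psi_n$ converges to a function $\psi$ determined by $\psi(Y(\xi))=\xi-Y(\xi)$. This identity gives $\kappa(\{\infty\})=0$, and it also proves injectivity. $\square$

### 2.3. The shape attached to a character

Given $\omega$ and $N$, set
$$
\psi(y)=\frac1N\,\frac{z\,(\Phi^\omega)'(z)}{\Phi^\omega(z)},\qquad z=1+\frac1y . \tag{2.4}
$$
Let $t$ run, with multiplicity, over the numbers $\alpha_i^+$, $-\beta_i^+$, $\beta_i^--1$, $-1-\alpha_i^-$. Define
$$
\rho=\gamma^+\delta(0)+\gamma^-\delta(-1)+\sum_t|t(1+t)|\,\delta(t),\qquad \delta^\pm=\gamma^\pm+\sum_i(\alpha_i^\pm+\beta_i^\pm).
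$$
Differentiating $\Phi^\omega$ factor by factor gives $N\psi(y)=\delta^+-\delta^-+\int(y-t)^{-1}\rho(dt)$. Thus $\psi$ has the form (2.2), with
$$
\kappa_N^\omega(dt)=\frac{\rho(dt)}{N(1+t^2)},\qquad c_N^\omega=\frac{\delta^+-\delta^-}{N}-\int t\,\kappa_N^\omega(dt). \tag{2.5}
$$
We put $\sigma_N^\omega=\sigma(c_N^\omega,\kappa_N^\omega)$. This measure has compact support, because $\psi$ is holomorphic at $\infty$. Multiplying $\Phi^\omega$ by $z$ translates it by $1/N$.

### 2.4. Two theorems from complex analysis

Besides Koebe's one-quarter and distortion theorems, we use the following results.

**Hayman–Wu [HW].** *If $g$ maps a plane domain $\mathcal D$ conformally onto the unit disc, then $g(\mathcal D\cap\mathbb R)$ has length at most an absolute constant.*

**David [Da].** *Let $\Gamma$ be a counterclockwise rectifiable Jordan curve whose length inside every disc of radius $r$ is at most $C_1r$. Then the operator*
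$$
P\phi(z)=\frac{\phi(z)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{\phi(w)\,dw}{w-z}
$$
*is bounded on $L^2(\Gamma,|dz|)$, with norm bounded in terms of $C_1$ only.*

The following properties of $P$ are standard [BöK]. It is idempotent. Its transpose for the bilinear form $\int\phi_1\phi_2\,dz$ is $1-P$. If $\phi$ is rational, vanishes at $\infty$ and has no poles on $\Gamma$, then $P\phi$ is the sum of the principal parts of $\phi$ at its poles outside $\Gamma$.

## 3. Main result and discussion

### 3.1. The main result

Define the random and the deterministic height functions by
$$
H(x)=\#\{i:\lambda_i-i+\tfrac12>x\},\qquad h(x)=N\sigma_N^\omega\big((x/N,\infty)\big).
$$
Both are nonincreasing, and $h$ is $1$-Lipschitz.

**Theorem 3.1.** *For all $\omega\in\Omega$, $N\ge1$, $x,s\in\mathbb R$ and $\varepsilon>0$,*
$$
|\mathbf EH(x)-h(x)|\le C,\qquad \mathbf E\big(H(x)-h(x)\big)^2\le C\log(N+1), \tag{3.1}
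$$
$$
\mathbf E\,e^{s(H(x)-h(x))}\le C(s,\varepsilon)\,N^{s^2/(4\pi^2)+\varepsilon}. \tag{3.2}
$$

The proof occupies Section 4.

*Proof of the upper bounds in Theorem 1.1.* The first bound is contained in (3.1). For the second, let $N\ge2$ and choose $x_k$ with $h(x_k)=k$ for $1\le k<N$. By monotonicity,
$$
N\,d_K(\mu_\lambda,\sigma_N^\omega)\le1+\max_k|H(x_k)-k| .
$$
Now apply Markov's inequality and (3.2) with $s=\pm2\pi^2a$, and sum over $k$. $\square$

By [BBO, Section 2.5], the rescaled boundary of the signature is within $1/N$ of the function $x+2\mu_\lambda((x,\infty))$. So Theorem 1.1 is also a uniform estimate for the shapes of the two Young diagrams formed by $\lambda$.

### 3.2. Optimality of the constant

Fix $N$ and take $\Phi(z)=e^{\gamma(z-1)}$. By (2.1), the points $y_i=\lambda_i-i+N$ have weight proportional to $\prod_{i<j}(y_i-y_j)^2\prod_i\gamma^{y_i}/y_i!$. As $\gamma\to\infty$, the points $(y_i-\gamma)/\sqrt{\gamma N}$ converge in law to the eigenvalues of an $N\times N$ GUE matrix, normalized to have limiting spectrum $[-2,2]$.

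Here $\nu$ is the semicircle law with mean and variance $\gamma/N$. By (2.3), $\sigma_N^\omega$ converges after the corresponding rescaling to the semicircle law on $[-2,2]$. The Kolmogorov distance is invariant under rescaling, so $d_K(\mu_\lambda,\sigma_N^\omega)$ converges in law to its GUE counterpart $d_N$.

By [CFLW, Theorem 1.3], $Nd_N/\log N\to1/\pi$ in probability. If $\gamma=\gamma(N)$ grows fast enough, the same holds for $d_K(\mu_\lambda,\sigma_N^\omega)$. This proves the last assertion of Theorem 1.1. We do not claim a matching lower bound for every sequence of characters.

### 3.3. Proof of Theorem 1.2

Theorem 1.1 with $a=1$ and the Borel–Cantelli lemma give $d_K(\mu_{\lambda(N)},\sigma_N^{\omega(N)})\to0$ almost surely. Hence condition 1 holds if and only if $\sigma_N^{\omega(N)}$ converges weakly to a probability measure. By Lemma 2.1 this is condition 2. The limit has no atoms, so the convergence holds in $d_K$. Injectivity is part of Lemma 2.1.

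It remains to realize a given pair $(c,\kappa)$. By a diagonal argument we may assume that $\kappa=\sum_jw_j\delta(t_j)$ is a finite sum with $t_j\ne0,-1$. For each $j$, take
$$
\big\lfloor Nw_j(1+t_j^2)/|t_j(1+t_j)|\big\rfloor
$$
equal parameters. They are $\alpha^+=t_j$ if $t_j>0$, $\beta^+=-t_j$ if $-1<t_j<0$, and $\alpha^-=-1-t_j$ if $t_j<-1$. Then $\kappa_N\to\kappa$, and $c_N$ converges.

Finally, multiply the Voiculescu function by $z^{k_N}$. This adds $k_N/N$ to $c_N$ and leaves $\kappa_N$ unchanged, so a suitable choice of $k_N$ gives the limit $c$. $\square$

### 3.4. Analytic limits and the quantized convolution

Suppose that (1.1) holds, with limit $\mathsf P(z)$. Then the functions (2.4) converge near $\infty$ to $(1+1/y)\mathsf P'(1/y)$, which is bounded there. By Montel's theorem they converge on $\mathbb C^+$, and condition 2 follows as in Lemma 2.1. The function $v=e^{G_\sigma}-1$ solves $1/v+(1+v)\mathsf P'(v)=\xi$, which is the description of the limit in [BBO].

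Formula (2.3) is a bijection between all probability measures $\nu$ and the probability measures $\sigma$ with density at most $1$. For compact supports it carries free convolution to quantized free convolution [BG1], and we may use it to define the latter in general.

Bufetov–Gorin observed that the limit shapes of [BBO] are infinitely divisible for this operation, and asked for a classification of such measures. The list $\{\sigma(c,\kappa)\}$ follows formally from [BV]. Theorem 1.2 shows that it coincides with the list of limit shapes of extreme characters.

## 4. Proof of Theorem 3.1

### 4.1. Plan of the proof

We first write $H(x)$ as a sum of independent Bernoulli variables. We then estimate their parameters when $h(x)$ is a half-integer. This assumption forces the action to have a nonreal critical point and keeps the steepest descent contours under control. A monotone coupling removes the assumption.

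In the next three propositions, $\Phi$ is a rational Voiculescu function, $x\in\mathbb Z$, and
$$
F(z)=\Phi(z)(1-1/z)^Nz^{-x}.
$$

**Proposition 4.1.** *There are $p_1,\dots,p_N\in[0,1]$ such that $\mathbf E\,t^{H(x)}=\prod_i(1-p_i+p_it)$. For $n\ge1$,*
$$
\sum_ip_i^n=\frac1{(2\pi i)^{2n}}\oint\!\cdots\!\oint\prod_{j=1}^n\frac{F(z_j)}{F(w_j)}\,\frac{dz_j\,dw_j}{(z_j-w_j)(z_j-w_{j+1})},\qquad w_{n+1}=w_1. \tag{4.1}
$$
*Here each $w_j$ runs counterclockwise around $1$, and each $z_j$ runs clockwise around the poles of $F$ in $(1,\infty]$.*

**Proposition 4.2.** *If $h(x)\in\mathbb Z+\frac12$, then $|\sum_ip_i-h(x)|\le C$.*

**Proposition 4.3.** *If $h(x)\in\mathbb Z+\frac12$, then there is $L\in[0,\log N+C]$ such that, for every real polynomial $q$,*
$$
\Big|\sum_ip_i(1-p_i)q(p_i)-\frac L{2\pi^2}\int_0^1q(p)\,dp\Big|\le C(q).
$$

*Proof of Theorem 3.1.* For $x\in[k-\frac12,k+\frac12)$ we have $H(x)=H(k)$ and $|h(x)-h(k)|\le\frac12$. So we may take $x\in\mathbb Z$. By Section 2.1 and Lemma 2.1, we may also take $\Phi$ rational.

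*Step 1.* Suppose that $h(x)\in\mathbb Z+\frac12$. Proposition 4.2, and Proposition 4.3 with $q=1$, give (3.1). Next,
$$
\log\mathbf E\,e^{s(H-\mathbf EH)}=\sum_ip_i(1-p_i)q_s(p_i),\qquad q_s(p)=\frac{\log(1-p+pe^s)-sp}{p(1-p)} .
$$
The function $q_s$ is continuous on $[0,1]$. Its integral is $s^2/2$: the integral and its first $s$-derivative vanish at $s=0$, and the second derivative is $\int_0^1e^s(1-p+pe^s)^{-2}dp=1$. Apply Proposition 4.3 to a polynomial $q\ge q_s$ with $\int_0^1 q\le s^2/2+2\pi^2\varepsilon$. This gives (3.2).

*Step 2.* In general, consider the continuous family
$$
\Phi_\tau(z)=z^{\lfloor\tau\rfloor}\big(1+\{\tau\}(z-1)\big)\Phi(z),\qquad\tau\in\mathbb R,
$$
where $\{\tau\}$ is the fractional part. Let $H_\tau$ and $h_\tau$ be its height functions at $x$.

By the Pieri rule, multiplying a Voiculescu function by $1-\beta+\beta z$ adds a random vertical strip to $\lambda$. Multiplying it by $1-\beta+\beta z^{-1}$ removes one. Hence $H_\tau$ stochastically dominates $H_0$ for $\tau\ge0$, and is dominated by $H_0$ for $\tau\le0$. The function $h_\tau$ is continuous in $\tau$, and it equals $h(x-\tau)$ for integer $\tau$. These values tend to $N$ as $\tau\to+\infty$ and to $0$ as $\tau\to-\infty$.

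If $h_0\le N-\frac12$, choose $\tau\ge0$ such that $h_\tau$ is a half-integer in $[h_0,h_0+1)$. Then $H_0-h_0$ is stochastically dominated by $H_\tau-h_\tau+1$, to which Step 1 applies. If $h_0>N-\frac12$, then $H_0-h_0<\frac12$. Lower deviations are handled in the same way with $\tau\le0$. These one-sided bounds give (3.1) and (3.2). $\square$

### 4.2. Proof of Proposition 4.1

*Step 1: the determinant.* Put $y_i=\lambda_i-i+N$, so that $H(x)$ counts the $y_i\ge x+N$. For $0\le j,k<N$ let
$$
u_j(y)=\frac1{2\pi i}\oint\frac{w^y\,dw}{\Phi(w)(w-1)^{j+1}},\qquad v_k(y)=\frac1{2\pi i}\oint_{|z|=r}\frac{(z-1)^k\Phi(z)\,dz}{z^{y+1}} .
$$
Here $r$ is slightly larger than $1$, and $w$ runs over a small circle about $1$ inside $|z|=r$.

The function $u_j$ is a polynomial of degree $j$. The functions $v_k$ span the same space as the functions $\varphi_{y-k}$. Since $\sum_yw^yv_k(y)=(w-1)^k\Phi(w)$, we have $\sum_yu_j(y)v_k(y)=\delta_{jk}$. By (2.1) and the Cauchy–Binet formula,
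$$
\mathbf E\,t^{H(x)}=\det(1+(t-1)K),\qquad K_{jk}=\sum_{y\ge x+N}u_j(y)v_k(y).
$$
Let $p_1,\dots,p_N$ be the eigenvalues of $K$. With $\Psi(z)=\Phi(z)z^{-x-N}$, summing the geometric series gives
$$
K_{jk}=\frac1{(2\pi i)^2}\oint\!\oint\frac{\Psi(z)(z-1)^k}{\Psi(w)(w-1)^{j+1}}\,\frac{dz\,dw}{z-w}.
$$
In $\operatorname{tr}K^n$, sum over each index using
$$
\sum_{k=0}^{N-1}\frac{(z-1)^k}{(w-1)^{k+1}}=\frac1{z-w}\Big(\frac{(z-1)^N}{(w-1)^N}-1\Big).
$$
The term $-1$ has no pole at $w=1$ and contributes nothing. Moving the $z$-contours outward gives (4.1).

*Step 2: the location of the eigenvalues.* We adapt the argument of [BN]. It suffices to show that all zeros of $\mathbf E\,t^{H(x)}$ lie in $(-\infty,0]$.

Restrict $y$ to a large finite interval. Consider the matrices $A=[y^k]$ and $B=[\varphi_{y-k}]$, with rows $0\le k<N$ and columns $y$ in increasing order. The maximal minors of $A$ are positive and those of $B$ are nonnegative. Split the columns into $y<x+N$ and $y\ge x+N$, and denote the two parts by subscripts $-$ and $+$. As the interval grows, the polynomial
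$$
Q(t)=\det(A_-B_-^{\mathsf T}+tA_+B_+^{\mathsf T})
$$
converges to a positive multiple of $\mathbf E\,t^{H(x)}$. By Hurwitz's theorem it suffices to treat $Q$.

We may also assume that all maximal minors of $B$ are positive. Indeed, we can multiply $B$ on the right by the strictly totally positive matrix $[e^{-\theta(y-y')^2}]$ and then let $\theta\to\infty$. Now $Q(0)>0$, and
$$
Q(t)=Q(0)\det(1+tS),\qquad S=B_+^{\mathsf T}(A_-B_-^{\mathsf T})^{-1}A_+ .
$$
Let $J,J'$ be sets of $k$ columns from the $+$ part. Computing the coefficient of $t^k$ in $\det(A_-B_-^{\mathsf T}+tA_{J'}B_J^{\mathsf T})$ in two ways gives
$$
Q(0)\det S_{J,J'}=\sum_I\det A_{I\cup J'}\,\det B_{I\cup J}\ge0 .
$$
Here $I$ runs over the sets of $N-k$ columns from the $-$ part. No signs occur, because $I$ lies to the left of $J$ and $J'$. Thus $S$ is totally nonnegative, so its eigenvalues are nonnegative [An, Corollary 6.6]. Hence all zeros of $Q$ are negative. $\square$

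### 4.3. The action and its level curves

From now on, $h=h(x)\in\mathbb Z+\frac12$. The function $F$ is real and rational. It has a zero of order $N$ at $1$, and its other zeros form a set $\mathcal Z\subset[-\infty,0]$. Its poles form two sets $\mathcal P_-\subset[0,1)$ and $\mathcal P_+\subset(1,\infty]$. Let $f$ be the branch of $\log F$ on $\mathbb C^+$ that is real just to the right of $1$.

**Lemma 4.4.** *The function $f$ has exactly one critical point $z_c$ in $\mathbb C^+$. It is simple, and*
$$
\operatorname{Im}f(z_c)=\pi h,\qquad |f''(z_c)|(\operatorname{Im}z_c)^2\le2N .
$$

*Proof.* Put $\sigma=\sigma_N^\omega$ and $X(z)=z\Phi'(z)/\Phi(z)+N/(z-1)$, so that $zf'(z)=X(z)-x$. For $\xi\in\mathbb C^-$ let $Z(\xi)=\exp G_\sigma(\xi/N)\in\mathbb C^+$. By (2.3) and (2.4), $X(Z(\xi))=\xi$. It follows that
$$
f(Z(\xi))-(\xi-x)\log Z(\xi)=-N\int\log(\xi-Nt)\,\sigma(dt)+\text{const},
$$
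because both sides have derivative $-G_\sigma(\xi/N)$. Taking $\xi$ large and positive shows that the constant is real.

Now let $\xi=x-i\eta$ with $\eta\downarrow0$. Since $\sigma$ has bounded density, $(\xi-x)\log Z(\xi)\to0$. Therefore $\operatorname{Im}f(Z(\xi))\to\pi h$.

Let $z_c$ be a limit point of $Z(\xi)$ on the Riemann sphere. The function $zF'/F=X-x$ vanishes at $z_c$, so $F(z_c)\ne0,\infty$; this holds even if $z_c$ is $0$ or $\infty$. The argument of $F(z_c)$ is $\pi h$, so $F(z_c)$ is purely imaginary. Hence $z_c\in\mathbb C^+$, and it is a critical point.

In the coordinate $y=1/(z-1)\in\mathbb C^-$,
$$
df=\frac{x-Ny-N\psi(y)}{y(1+y)}\,dy .
$$
So the critical points are the fixed points of the self-map $y\mapsto x/N-\psi(y)$ of $\mathbb C^-$. This map is not the identity, since $\psi$ is bounded near $\infty$. By the Schwarz lemma the fixed point is unique, and at that point $|\psi'|\le1$ and $\psi'\ne-1$.

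Finally, the value of $|f''(z)|(\operatorname{Im}z)^2$ at a critical point is invariant under real Möbius maps. In the coordinate $y$ it equals
$$
N|1+\psi'(y)|\,\frac{(\operatorname{Im}y)^2}{|y|\,|1+y|}\le2N .\qquad\square
$$

The integral (4.1) is invariant under a simultaneous Möbius change of all variables. We apply a real Möbius map preserving $\mathbb C^+$ and keep the notation, except that the image of $1$ is called $z_0$. We choose the map so that $F(\infty)\ne0,\infty$ and
$$
\mathcal Z<\mathcal P_-<z_0<\mathcal P_+ .
$$
We call $\mathcal Z$, $\mathcal P_-$, $\{z_0\}$, $\mathcal P_+$ the four *groups*. We also multiply $F$ by a positive constant so that $|F(z_c)|=1$.

**Lemma 4.5.** *There is a conformal map $\zeta$ of $\mathbb C^+$ onto a domain containing*
$$
\Sigma=\{\zeta:|\operatorname{Im}\zeta^2|<\pi/2\}
$$
*such that $F=F(z_c)e^{-\zeta^2}$. The preimage of the positive half-axis ends at $z_0$, and that of the negative half-axis ends in $\mathcal Z$. The preimages of the two imaginary half-axes end in $\mathcal P_-$ and $\mathcal P_+$.*

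*Proof.* Let $\theta\notin\pi\mathbb Z$. The level set $\{\operatorname{Im}f=\theta\}$ is a union of components of $F^{-1}(e^{i\theta}\mathbb R_{>0})$, and the latter set does not meet the real line. A component not containing $z_c$ is an arc from a zero to a pole, on which $f$ is injective. The component containing $z_c$ is a cross, with two arms going to zeros and two going to poles.

On the real line, $\operatorname{Im}f$ is a step function with jumps at the zeros and poles. The level set has one end at such a point if $\theta$ lies inside the jump, and none otherwise. All jumps within one group have the same sign. So *each level set has at most one end in each group*.

For $\theta=\pi h$ it follows that the cross is the whole level set, and that it has exactly one end in each group. In particular, $f-f(z_c)$ vanishes only at $z_c$, where it has a double zero. Thus $\zeta=\sqrt{f(z_c)-f}$ is holomorphic on $\mathbb C^+$. It maps the four arms bijectively onto the four half-axes, and we choose its sign as in the statement.

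The cross cuts $\mathbb C^+$ into four sectors, which $\zeta$ maps into four different open quadrants. The closure of each sector meets only one of the two groups of zeros. So a sector contains at most one component of each level set with $\theta\notin\pi\mathbb Z$. Since $f$ is an open map, it is injective on each sector. Hence $\zeta$ is injective on $\mathbb C^+$.

If $\zeta_0$ is a finite boundary point of the image, then $F(z_c)e^{-\zeta_0^2}$ is a value of $F$ on $\mathbb R\cup\{\infty\}$, so it is real. Since $F(z_c)$ is purely imaginary, $\operatorname{Im}\zeta_0^2\in\pi(\mathbb Z+\frac12)$. Thus the connected set $\Sigma$ contains $0$ and misses the boundary of the image, so it lies in the image. $\square$

Let $\mathsf z$ be the inverse of $\zeta$. By the *lift* of a subset of $\Sigma$ we mean the closure of the union of its image under $\mathsf z$ and the complex conjugate of that image. We need the following contours.

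- $\Gamma$ is the lift of $\mathbb R$. It is a Jordan curve through $z_0$ and a point of $\mathcal Z$. It has $\mathcal P_-$ inside and $\mathcal P_+$ outside.
- $\Gamma_-$, $\Gamma_0$, $\Gamma_+$ are the lifts of $(-\infty,-1]$, $[-1,1]$, $[1,\infty)$.
- $\Lambda_0$ is the lift of $i\mathbb R$. It is a Jordan curve, and $z_0$ is the only zero of $F$ inside it.
- $\Lambda_+$ and $\Lambda_-$ are obtained from $\Lambda_0$ by replacing the segment $[-1.1i,1.1i]$ with the right and the left half, respectively, of the circle $|\zeta|=1.1$. This circle lies in $\Sigma$.

All closed contours are oriented counterclockwise. Note that $|F|\le1$ on $\Gamma$ and $|F|\ge e^{-1}$ on $\Gamma_0$.

**Lemma 4.6.** *The length of $\Gamma$ inside any disc of radius $r$ is at most $Cr$. Consequently, $\|P\|\le C$ on $L^2(\Gamma)$.*

*Proof.* This is a known consequence of the Hayman–Wu theorem; compare [FH]. By symmetry it suffices to treat $\Gamma\cap\mathbb C^+$. Let the disc $B$ have center $w$.

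If $B\subset\mathbb C^+$, apply the Hayman–Wu theorem to the map $(\mathsf z-w)/r$ on $\zeta(B)$. If $|\operatorname{Im}w|<r$, apply it to $g\circ\mathsf z$, where $g(z)=(z-w_0)/(z-\bar w_0)$ and $w_0=\operatorname{Re}w+ir$. In this case $|g'|\ge2/(9r)$ on $B\cap\mathbb C^+$, which gives the bound. The last assertion is David's theorem. $\square$

### 4.4. Cauchy integrals and the proof of Proposition 4.2

Let $m$ be the principal part of $1/F$ at $z_0$, and put $m^*=1/F-m$. For $\bullet\in\{0,+,-\}$, the residue theorem gives
$$
I_\bullet(z):=\frac1{2\pi i}\oint_{\Lambda_\bullet}\frac{dv}{F(v)(z-v)}=\begin{cases}m(z),&z\text{ outside }\Lambda_\bullet,\\-m^*(z),&z\text{ inside }\Lambda_\bullet.\end{cases} \tag{4.2}
$$
In particular:

- $I_+=m$ on $\Gamma_0\cup\Gamma_-$;
- $I_-=-m^*$ on $\Gamma_0\cup\Gamma_+$;
- $I_0=m$ on $\Gamma_-$, and $I_0=-m^*$ on $\Gamma_+$.

For a function $\phi$, write
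$$
[\phi](z,w)=\frac{\phi(z)-\phi(w)}{2\pi i\,(w-z)} .
$$
This is the kernel, with respect to $dw$, of the commutator $\phi P-P\phi$.

**Lemma 4.7.** *Let $\Gamma'$ be $\Gamma_0\cup\Gamma_-$, $\Gamma_0\cup\Gamma_+$ or $\Gamma_+\cup\Gamma_-$, according as $\bullet$ is $+$, $-$ or $0$. Then $|I_\bullet|\le C$ on $\Gamma'$, and $[I_\bullet]$ has trace norm at most $C$ on $L^2(\Gamma')$. The kernel $[F]$ has trace norm at most $C$ on $L^2(\Gamma)$.*

*Proof.* Let $v=\mathsf z(\zeta)\in\Lambda_\bullet$. The disc of radius $1/(C(1+|\zeta|))$ about $\zeta$ lies in $\Sigma$ and misses the part of $\mathbb R$ that lifts to $\Gamma'$. Koebe's one-quarter theorem gives
$$
|\mathsf z'(\zeta)|\le C(1+|\zeta|)\operatorname{dist}(v,\Gamma'). \tag{4.3}
$$
Also $|1/F(v)|\le Ce^{-|\zeta|^2}$. Hence
$$
\int_{\Lambda_\bullet}\frac{|dv|}{|F(v)|\operatorname{dist}(v,\Gamma')}\le C, \tag{4.4}
$$
which bounds $I_\bullet$. Next,
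$$
[I_\bullet](z,w)=\frac1{(2\pi i)^2}\oint_{\Lambda_\bullet}\frac{dv}{F(v)(z-v)(w-v)}
$$
is an integral of rank-one kernels. The kernel $(z-v)^{-1}(w-v)^{-1}$ has trace norm $\int_{\Gamma'}|z-v|^{-2}|dz|$. By Lemma 4.6 and a dyadic decomposition, this is at most $C/\operatorname{dist}(v,\Gamma')$. So (4.4) bounds the trace norm of $[I_\bullet]$.

For $[F]$, let $\Theta$ be the lift of the boundary of the region $\{|\operatorname{Im}\zeta|(1+|\operatorname{Re}\zeta|)<\frac12\}\subset\Sigma$. In this region $|F|\le Ce^{-|\zeta|^2}$, and on $\Theta$ the estimate (4.3) holds with $\Gamma'=\Gamma$. At nonreal points of $\Gamma$, Cauchy's formula represents $F$ as an integral over $\Theta$. The two ends of the region contribute nothing, because of the Gaussian decay. The preceding argument now applies with $\Theta$ and $F$ in place of $\Lambda_\bullet$ and $1/F$. $\square$

*Proof of Proposition 4.2.* Take $n=1$ in (4.1), integrate over $w$, and then integrate by parts:
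$$
\sum_ip_i=-\frac1{2\pi i}\oint Fm'\,dz=\frac1{2\pi i}\oint m\,dF .
$$
The form $m\,dF$ has poles only at $z_0$ and in $\mathcal P_\pm$. So we may take the contour to be $\Gamma$, indented to pass to the right of $z_0$.

On the arc from $\bar z_c$ to $z_c$ passing near $z_0$, write $m\,dF=df-m^*dF$. The integral of $df$ along this arc is $2i\operatorname{Im}f(z_c)=2\pi ih$. The form $m^*dF$ is regular at $z_0$, so the indentation can be removed for it.

By Lemma 4.7, $|m^*|\le C$ on this arc and $|m|\le C$ on the complementary arc. Finally,
$$
\int_\Gamma|dF|=2\int_{\mathbb R}2|s|e^{-s^2}ds=4 .\qquad\square
$$

### 4.5. Proof of Proposition 4.3

Let $E$ be the $N$-dimensional space of rational functions that vanish at $\infty$ and whose only possible pole is at $z_0$, of order at most $N$. Let $\pi_0$ and $\pi_+$ take the principal parts of a rational function at $z_0$ and at $\mathcal P_+$. Define an operator on $E$ by
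$$
\mathcal A\phi=\pi_0\big(F^{-1}\pi_+(F\phi)\big).
$$
If we write $\pi_0$ and $\pi_+$ as Cauchy integrals, then $\operatorname{tr}\mathcal A^n$ becomes the right-hand side of (4.1). So the eigenvalues of $\mathcal A$ are $p_1,\dots,p_N$.

*Step 1: a bounded realization of $\mathcal A$.* On $\Gamma_+$ put $a=F$ and $b=1$. On $\Gamma_0\cup\Gamma_-$ put $a=1$ and $b=F$. Then $ab=F$. Consider the matrices
$$
U=\begin{pmatrix}a&am\\-b&bm^*\end{pmatrix},\qquad U^{-1}=\begin{pmatrix}bm^*&-am\\b&a\end{pmatrix}.
$$
Their entries are bounded by $C$ on $\Gamma$, by Lemma 4.7 and the identity $Fm+Fm^*=1$. Hence $\Pi=U(P\oplus P)U^{-1}$ is an idempotent of norm at most $C$. Its upper left entry is
$$
R=aP\,bm^*+am\,P\,b .
$$
Its off-diagonal entries $\Pi_{12}$ and $\Pi_{21}$ have the kernels $a(z)[m](z,w)a(w)$ and $b(z)[m^*](z,w)b(w)$. From $\Pi^2=\Pi$ we get
$$
R-R^2=\Pi_{12}\Pi_{21}. \tag{4.5}
$$
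Since $[m](\cdot,w)\in E$, the range of this operator lies in $aE\subset L^2(\Gamma)$.

Let $\phi\in E$. The functions $F\phi$ and $Fm^*\phi=\phi-mF\phi$ vanish at $\infty$ and have poles only in $\mathcal P_\pm$. So $P$ acts on them as $\pi_+$, and
$$
R(a\phi)=a\big(m\,\pi_+(F\phi)-\pi_+(mF\phi)\big)=a\,\pi_0\big(m\,\pi_+(F\phi)\big)=a\,\mathcal A\phi .
$$
Thus $aE$ is invariant under $R$, and $R$ acts on it as $\mathcal A$. Together with (4.5), this gives
$$
\sum_ip_i(1-p_i)q(p_i)=\operatorname{tr}\,q(R)(R-R^2). \tag{4.6}
$$

*Step 2: removing $F$.* Write $A\equiv B$ if $A-B$ has trace norm at most $C$. Subscripts $\pm$ denote the blocks of an operator corresponding to $\Gamma_\pm$.

On $(\Gamma_0\cup\Gamma_-)^2$ we have $[m]=[I_+]$, and on $(\Gamma_0\cup\Gamma_+)^2$ we have $[m^*]=-[I_-]$. Everywhere,
$$
[m]+[m^*]=-\frac{[F](z,w)}{F(z)F(w)} .
$$
The function $a/F$ is bounded on $\Gamma_0\cup\Gamma_+$, and $b/F$ is bounded on $\Gamma_0\cup\Gamma_-$. So by Lemma 4.7, the restrictions of $\Pi_{12}$ and $\Pi_{21}$ to both squares are $\equiv0$.

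The remaining blocks are $\Gamma_+\times\Gamma_-$ and its transpose. For $z\in\Gamma_+$ and $w\in\Gamma_-$, (4.2) gives
$$
[m]=[I_0]+\frac1{2\pi i\,F(z)(w-z)},\qquad[m^*]=-[I_0]-\frac1{2\pi i\,F(w)(w-z)} .
$$
The kernels of $\Pi_{12}$ and $\Pi_{21}$ are symmetric, while the Cauchy kernel is antisymmetric. Hence $\Pi_{12}\equiv P_{+-}-P_{-+}\equiv-\Pi_{21}$. By (4.5),
$$
R-R^2\equiv T:=P_{+-}P_{-+}+P_{-+}P_{+-}. \tag{4.7}
$$
Using $Fm+Fm^*=1$ again, we find that $R_{++}-P_{++}$ has kernel $-F(z)[m^*](z,w)$, and that $R_{--}-P_{--}$ has kernel $[m](z,w)F(w)$. Therefore
$$
R_{++}\equiv P_{++},\qquad R_{--}\equiv P_{--}. \tag{4.8}
$$

By linearity it suffices to prove the proposition for the polynomials $q=(p(1-p))^{n-1}$ and $q=(2p-1)(p(1-p))^{n-1}$, where $n\ge1$.

*Step 3: the second family.* The operator $T$ is trace class, block diagonal, and supported on $\Gamma_+\cup\Gamma_-$. The norms of $R$ and $T$ are at most $C$. So (4.7) and (4.8) give
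$$
\operatorname{tr}(2R-1)(R-R^2)^n=\operatorname{tr}(2P-1)T^n+O_n(1).
$$
Transposition fixes $T$ and changes the sign of $2P-1$, so the trace on the right is zero. The integral $\int_0^1q$ is also zero, as required.

*Step 4: the first family.* By (4.7),
$$
\operatorname{tr}(R-R^2)^n=2\operatorname{tr}(P_{+-}P_{-+})^n+O_n(1),
$$
and
$$
\operatorname{tr}(P_{+-}P_{-+})^n=\frac1{(2\pi)^{2n}}\int_{\Gamma_+^n}\int_{\Gamma_-^n}\prod_{j=1}^n\frac{dz_j\,dw_j}{(z_j-w_j)(z_{j+1}-w_j)},\qquad z_{n+1}=z_1 .
$$
This integral is Möbius invariant. By Cauchy's theorem it does not change under an isotopy of the two disjoint arcs that fixes their endpoints.

Map $\mathbb C^+$ onto the unit disc so that $\mathsf z(\pm1)$ go to $\pm\tau$. Then $\tau=\tanh(d/4)$, where $d$ is the hyperbolic distance between $\mathsf z(1)$ and $\mathsf z(-1)$. The upper halves of $\Gamma_\pm$ become disjoint arcs from $\pm\tau$ to the unit circle.

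Any two such pairs of arcs are isotopic, if their ends may slide along the circle. This is because the pure mapping class group of a twice-punctured disc with free boundary is trivial. Reflecting the isotopy in the circle, we may replace $\Gamma_+$ and $\Gamma_-$ by the segments $[\tau,1/\tau]$ and $[-1/\tau,-\tau]$, both traversed from right to left.

Substitute $z=e^u$ and $w=-e^v$. The integral becomes $\operatorname{tr}W^{2n}$, where $W$ has kernel $k(u-v)$ on an interval of length $L$, with
$$
k(u)=\frac1{4\pi\cosh(u/2)},\qquad L=2\log\coth(d/4).
$$
In $\operatorname{tr}W^{2n}$, fix the differences of the $2n$ variables and integrate over their common translation. This produces the factor $(L-\text{diameter})_+$. Since $k$ decays exponentially, replacing this factor by $L$ costs $O_n(1)$. The Fourier transform of $k$ is $1/(2\cosh\pi\xi)$, so
$$
2\operatorname{tr}W^{2n}=\frac L\pi\int_{\mathbb R}\frac{d\xi}{(2\cosh\pi\xi)^{2n}}+O_n(1)=\frac L{2\pi^2}\int_0^1(p(1-p))^{n-1}dp+O_n(1).
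$$
In the last step we substituted $p=(1+e^{-2\pi\xi})^{-1}$. By (4.6), this is the required formula.

*Step 5: the bound on $L$.* The map $\mathsf z$ is univalent on the disc $|\zeta|<5/4$, which lies in $\Sigma$. Koebe's theorems give $|\mathsf z(1)-\mathsf z(-1)|\ge|\mathsf z'(0)|/C$. Harnack's inequality gives $\operatorname{Im}\mathsf z(\pm1)\le C\operatorname{Im}z_c$. Since $|f''(z_c)|\,|\mathsf z'(0)|^2=2$, Lemma 4.4 yields
$$
\sinh\frac d2=\frac{|\mathsf z(1)-\mathsf z(-1)|}{2\sqrt{\operatorname{Im}\mathsf z(1)\operatorname{Im}\mathsf z(-1)}}\ge\frac{|\mathsf z'(0)|}{C\operatorname{Im}z_c}\ge\frac1{C\sqrt N}.
$$
Hence $L\le\log N+C$. This proves Proposition 4.3 and completes the proof of Theorem 3.1. $\square$

## Appendix: Examples of limit shapes

**(a) Arbitrary outliers.** Adding a parameter $\alpha^+=t$ adds the mass $t(1+t)/(N(1+t^2))$ to $\kappa_N$ and the number $t(1-t)/(N(1+t^2))$ to $c_N$. Both are at most $2/N$ in absolute value. So $o(N)$ such parameters, of any size, leave the limit shape unchanged. In contrast, a single unbounded parameter violates (1.1), since it produces poles approaching $1$.

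**(b) A shape with unbounded support.** Let $\alpha_i^+=N/i$ for $1\le i\le N$, and let all other parameters vanish. Condition 2 of Theorem 1.2 holds with
$$
\kappa(dt)=\frac{1+t}{t(1+t^2)}\,\mathbf 1_{t\ge1}\,dt,\qquad c=\int_1^\infty\frac{1-t}{t(1+t^2)}\,dt .
$$
The limit shape has unbounded support, since otherwise $\psi$ would be holomorphic at $\infty$. The first moment of $\mathbf E\mu_{\lambda(N)}$ is $\sum_{i\le N}1/i-\frac12$, which diverges.

**(c) The Cauchy shape.** For $c=0$ and $\kappa(dt)=dt/(\pi(1+t^2))$ we have $\psi=-i$ on $\mathbb C^+$, so $\nu$ is the Cauchy law. The corresponding limit shape has density
$$
\frac1\pi\big(\arctan(x+1)-\arctan x\big),\qquad x\in\mathbb R .
$$

## References

[An] T. Ando, Totally positive matrices, *Linear Algebra Appl.* 90 (1987).

[BBO] A. Borodin, A. Bufetov, G. Olshanski, Limit shapes for growing extreme characters of $U(\infty)$, *Ann. Appl. Probab.* 25 (2015), 2339–2381.

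[BF] A. Borodin, P. Ferrari, Anisotropic growth of random surfaces in 2+1 dimensions, *Comm. Math. Phys.* 325 (2014).

[BG1] A. Bufetov, V. Gorin, Representations of classical Lie groups and quantized free convolution, *Geom. Funct. Anal.* 25 (2015).

[BG2] A. Bufetov, V. Gorin, Fluctuations of particle systems determined by Schur generating functions, *Adv. Math.* 338 (2018).

[BG3] A. Bufetov, V. Gorin, Fourier transform on high-dimensional unitary groups with applications to random tilings, *Duke Math. J.* 168 (2019).

[Bi] P. Biane, Approximate factorization and concentration for characters of symmetric groups, *Int. Math. Res. Not.* (2001).

[BK] A. Borodin, J. Kuan, Asymptotics of Plancherel measures for the infinite-dimensional unitary group, *Adv. Math.* 219 (2008).

[BN] A. Borodin, A. Novikov, On a conjecture of Widom, arXiv:math/0508537.

[BöK] A. Böttcher, Yu. Karlovich, *Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators*, Birkhäuser, 1997.

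[BT] O. Barndorff-Nielsen, S. Thorbjørnsen, Self-decomposability and Lévy processes in free probability, *Bernoulli* 8 (2002).

[BV] H. Bercovici, D. Voiculescu, Free convolution of measures with unbounded support, *Indiana Univ. Math. J.* 42 (1993).

[CFLW] T. Claeys, B. Fahs, G. Lambert, C. Webb, How much can the eigenvalues of a random Hermitian matrix fluctuate?, arXiv:1906.01561.

[Da] G. David, Opérateurs intégraux singuliers sur certaines courbes du plan complexe, *Ann. Sci. École Norm. Sup.* 17 (1984).

[DZ] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).

[FH] J. Fernández, D. Hamilton, Length of curves under conformal mappings, *Comment. Math. Helv.* 62 (1987).

[Hu] J. Huang, Edge statistics for lozenge tilings of polygons, I: concentration of height function on strip domains, arXiv:2108.12872.

[HW] W. Hayman, J.-M. Wu, Level sets of univalent functions, *Comment. Math. Helv.* 56 (1981).

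[LW] H. Landau, H. Widom, Eigenvalue distribution of time and frequency limiting, *J. Math. Anal. Appl.* 77 (1980).

[Ok] A. Okounkov, Symmetric functions and random partitions, in *Symmetric Functions 2001*, Kluwer, 2002.

[Vo] D. Voiculescu, Représentations factorielles de type II$_1$ de $U(\infty)$, *J. Math. Pures Appl.* 55 (1976).
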